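\documentclass[11pt,fleqn]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.3cm]{geometry}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\p}{\partial}
\newcommand{\cL}{{\cal L}}
\newcommand{\ad}{\mathop{\rm ad}\nolimits}
\newcommand{\Int}{\mathop{\rm Int}\nolimits}
\newcommand{\Aut}{\mathop{\rm Aut}\nolimits}
\newcommand{\re}{\mathop{\rm Re}\nolimits}
\newcommand{\la}[1]{\langle #1\rangle}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}\ }
\newcommand{\pf}{\par\smallskip\noindent{\it Proof.}\ }
\newcommand{\eop}{\hfill$\square$\par\medskip}

\begin{document}

\begin{flushleft}
\Large\bf Realizations of Real Lie Algebras of Dimension up to Five
\end{flushleft}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
For every real Lie algebra of dimension at most five we classify, near generic points, its faithful realizations by vector fields in any finite number of variables. Complete lists were previously known up to dimension four. The classification also covers three classes of unbounded dimension, which contain all almost abelian algebras and all algebras with a Heisenberg ideal of codimension one. Normal forms are obtained up to changes of variables and inner automorphisms, together with an exact criterion for their equivalence under arbitrary automorphisms.
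\end{abstract}

\section{Introduction}

The question of how a given Lie algebra can be represented by vector fields goes back to S.~Lie~\cite{Lie}. Lists of such realizations are used to integrate ordinary differential equations, to classify partial differential equations by their symmetries and to classify gravitational fields by their motions (see the references in~\cite{PBNL}).

When the number of variables is left free, the most extensive list is that of Popovych, Boyko, Nesterenko and Lutfullin~\cite{PBNL}. It covers the real algebras of dimension at most four, and its authors named dimension five as the next problem. Gromada and Po\v sta~\cite{GP} later reduced the general problem to the classification of families of subalgebras. As far as we know, in dimension five both classifications have been carried out only for particular algebras.

In this paper we classify the realizations of all real Lie algebras of dimension at most five. In every dimension we do the same for the algebras having a nilpotent ideal $N$ of codimension one with $\dim[N,N]\le1$, and for the direct sums of $sl(2,\R)$ or $so(3)$ with an abelian algebra. The normal forms are written in terms of the derivations that define the algebra. For this reason special values of the structure constants need no separate treatment, and the whole result fits into three tables.

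The paper is organized as follows. In Section~2 the algebras are divided into seven types. Section~3 contains definitions and the lemmas that lead from subalgebras to vector fields. In Section~4 we review earlier results and state the classification theorem with its tables. Two examples are worked out in Section~5, and Section~6 compares the result with~\cite{PBNL}. Section~7 describes what remains open. The lists of subalgebras are derived in the appendix.

\section{On classification of Lie algebras}

Five-dimensional real Lie algebras were classified by Mubarakzyanov~\cite{Mub}. In the version of~\cite{PSWZ} there are forty indecomposable algebras and series, $A_{5.1},\dots,A_{5.40}$. Their automorphism groups, and a rule that gives the automorphisms of direct sums, can be found in~\cite{FGH}. We keep the usual names of the algebras, but need only a coarser division.

Put $\ad u=[u,\cdot\,]$ and $D_u=[\,\cdot\,,u]$. Only non-zero commutators are shown. The bases of the simple algebras satisfy $[e_1,e_2]=e_1$, $[e_2,e_3]=e_3$, $[e_1,e_3]=2e_2$ for $sl(2,\R)$, and $[e_1,e_2]=e_3$, $[e_2,e_3]=e_1$, $[e_3,e_1]=e_2$ for $so(3)$.

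\begin{description}\itemsep=0pt
\item[Type I.] $A=N+\la e$, where $N$ is an abelian ideal of codimension one. We put $D=D_e$.
\item[Type II.] The same, but $N$ is nilpotent and $[N,N]=\la z\ne0$. The centre of $N$ is denoted by $Z$.
\item[Type III] ($A_{5.30}$--$A_{5.32}$). $[e_2,e_4]=e_1$, $[e_3,e_4]=e_2$, and $D=D_{e_5}$ is given by
\[
De_1=(2\alpha+\beta)e_1,\quad De_2=(\alpha+\beta)e_2,\quad De_3=\beta e_3+\eta e_1,\quad De_4=\alpha e_4+\theta e_3,
\]
where $(\alpha,\beta)\ne(0,0)$ and $\alpha\eta=(\beta-\alpha)\theta=0$.
\item[Type IV.] $A=V+T$, $T=\la{s_1,s_2}$, where the nilradical $V$ is abelian, of codimension two and of dimension two or three. Here $V=V_0\oplus V_1$ is a sum of ideals, $V_0$ is central, $\dim V_0\le1$, $D_{s_1}$ is invertible on $V_1$, and $c=[s_1,s_2]\in V_0$.
\item[Type V.] $[e_2,e_3]=e_1$ and one of the following sets of relations holds:\\
$A_{5.36}$: $[e_1,e_4]=e_1$, $[e_2,e_4]=e_2$, $[e_2,e_5]=-e_2$, $[e_3,e_5]=e_3$;\\
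$A_{5.37}$: $[e_1,e_4]=2e_1$, $[e_2,e_4]=e_2$, $[e_3,e_4]=e_3$, $[e_2,e_5]=-e_3$, $[e_3,e_5]=e_2$.
\item[Type VI.] $A=S\oplus B$, where $S$ is $sl(2,\R)$ or $so(3)$, and $B$ is either abelian or $A_{2.1}=\la{f_1,f_2}$ with $[f_1,f_2]=f_1$.
\item[Type VII] ($A_{5.40}$). $A=sl(2,\R)+\la{f_1,f_2}$ with $[e_1,f_2]=f_1$, $[f_1,e_2]=\frac12f_1$, $[f_2,e_2]=-\frac12f_2$, $[f_1,e_3]=f_2$.
\end{description}
In types I, II and VI the dimension is not restricted. If an algebra has several such descriptions, we fix one of them.

\head{Lemma 1.} Every non-zero real Lie algebra $A$ of dimension at most five belongs to one of the types I--VII.

\pf If $A$ is unsolvable, its Levi factor is three-dimensional and its radical has dimension at most two. The only non-trivial action available is that of $sl(2,\R)$ on $\R^2$. This gives types VI and VII.

Suppose that $A$ has a nilpotent ideal $N$ of codimension one. The only nilpotent algebra with $\dim N\le4$ and $\dim[N,N]>1$ is $A_{4.1}$: $[e_2,e_4]=e_1$, $[e_3,e_4]=e_2$. Modulo inner derivations, its derivations are the operators $D$ of type III with unrestricted $\alpha,\beta,\eta,\theta$ \cite[Appendix]{PBNL}. If $\alpha=\beta=0$, the ideal $\la{e_1,e_2,e_3,e_5}$ puts $A$ in type I or II. Otherwise we substitute $e_3+\kappa e_1$ for $e_3$, which adds $2\alpha\kappa$ to $\eta$, and $e_4+\kappa'e_3$ for $e_4$, which adds $(\beta-\alpha)\kappa'$ to $\theta$. Both statements hold up to inner derivations, which are absorbed into $e_5$. This gives type III.

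In the remaining case $A$ is solvable and its nilradical $N$ has codimension at least two. An element that acts nilpotently on $N/[N,N]$ belongs to $N$. So $A/N$ is a commutative subalgebra of $gl(N/[N,N])$ without non-zero nilpotent elements, and $\dim A/N\le\dim N/[N,N]$. Hence the codimension is two and $N$ is $2A_1$, $3A_1$ or the Heisenberg algebra $A_{3.1}$.

If $N=V$ is abelian, take its Fitting decomposition $V_0\oplus V_1$ and a generic $s_1$. Then $\dim V_1\ge2$, so $V_0$ is central, and adding to $s_2$ an element of $V_1$ makes $[s_1,s_2]\in V_0$. If $N=A_{3.1}$, then $A/N\subset gl(2,\R)$ is conjugate to the diagonal algebra or to the algebra of rotations and dilations. Subtracting inner derivations, we obtain type V except for a relation $[e_4,e_5]\in\la{e_1}$. It is removed by adding a multiple of $e_1$ to $e_5$. \eop

\section{Subalgebras and realizations of Lie algebras}

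As in~\cite{PBNL}, manifolds, maps and vector fields are analytic. A {\it realization} of $A$ on a connected manifold $M$ is a homomorphism $R\colon A\to{\rm Vect}(M)$; it is {\it faithful} if it is injective. Its {\it isotropy subalgebra} at $p$ is $A_p=\{a\in A\mid R(a)|_p=0\}$. Conjugacy always refers to the connected Lie group $\Int(A)$ of inner automorphisms.

\head{Definition.} Let $G\subset\Aut(A)$ be a subgroup. Two germs of realizations $(R,p)$ and $(R',p')$ are {\it $G$-equivalent} if there are $\varphi\in G$ and a local diffeomorphism $\Phi$ such that $\Phi(p)=p'$ and $R'(\varphi a)=\Phi_*R(a)$ for all $a\in A$. The equivalence is called {\it strong}, {\it inner} or {\it weak} if $G$ is $\{1\}$, $\Int(A)$ or $\Aut(A)$, respectively.

\medskip

If the time-one flow of $R(a)$ takes $p$ to $q$, then $A_q=e^{-\ad a}A_p$, and the germs at $p$ and $q$ differ by this automorphism. Inner equivalence is thus the version of strong equivalence in which the position of the base point on its orbit is disregarded.

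For $x$ in a vector space and a function $\xi$ with values in that space we write $\xi\cdot\p_x=\sum\xi^i\p_{x_i}$. The next lemma is a form of Lie's theorem on similar groups; compare \cite[Theorem~1]{GP}.

\head{Lemma 2.} Let $H(y)$, $y\in Y$, be an analytic family of subalgebras of codimension $r$, and let $F$ be a complement of $H(y_0)$. The formula
\begin{equation}\label{univ}
R(a)=\xi\cdot\p_x,\qquad \frac{e^{\ad x}-1}{\ad x}\,\xi\equiv e^{\ad x}a \pmod{H(y)},\qquad x,\xi\in F,
\end{equation}
defines a realization near $(0,y_0)\in F\times Y$ with isotropy $H(y)$ at $(0,y)$. Conversely, let $Y$ be a submanifold of codimension $r$ transversal to the orbits of some realization, and let $A_y=H(y)$ on $Y$. Then near $y_0$ this realization has the form~\eqref{univ} in suitable coordinates.

\pf Consider the local right action that integrates a realization, and use the coordinates $(x,y)\mapsto y\cdot\exp x$. The curves $y\cdot\exp x\,\exp(ta)$ and $y\cdot\exp(x+t\xi)$ have the same velocity at $t=0$ exactly when the congruence in~\eqref{univ} holds. This proves the converse. The same computation on the local space of right cosets of $\exp H(y)$ shows that \eqref{univ} is a realization for every $y$. \eop

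Let $\Sigma$ be the germ at $H_0$ of a submanifold of a Grassmannian of $A$, consisting of subalgebras of codimension $r$, and let $n=r+\dim\Sigma+m$ with $m\ge0$. We denote by $R(\Sigma,n)$ the germ~\eqref{univ} of the family $(H,w)\mapsto H$ on $Y=\Sigma\times\R^m$. By~\eqref{univ}, its kernel is the largest ideal contained in all $H\in\Sigma$. By Lemma~2, it is also represented by any analytic family of transitive realizations, indexed by $H\in\Sigma$, that have isotropy $H$ at a fixed point.

\head{Definition.} A {\it list} for $A$ is a finite collection of disjoint semialgebraic sets of subalgebras, called {\it series}, together with a bijection $\gamma$ of their union $\cL$, subject to three conditions.
\begin{itemize}\itemsep=0pt
\item[(L1)] There is a finite, possibly empty, set of non-zero {\it excluded ideals} such that every subalgebra containing none of them is conjugate to a member of $\cL$.
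\item[(L2)] Two members $H$, $H'$ of $\cL$ are conjugate iff $H'=\gamma^kH$ for some $k\in\Z$.
\item[(L3)] For each $k$ and each analytic family $H(y)$ in one series, locally $\gamma^kH(y)=g(y)H(y)$ with an analytic map $g$ into $\Int(A)$.
\end{itemize}

\head{Lemma 3.} Let a list for $A$ be given, and let $\Sigma$, $\Sigma'$ denote germs of submanifolds, each contained in a series.

(a) For any faithful realization on an $n$-dimensional manifold, the germ at every point of some open dense subset is $\Int(A)$-equivalent to some $R(\Sigma,n)$.

(b) $R(\Sigma,n)$ and $R(\Sigma',n')$ are weakly equivalent iff $n=n'$ and there are $\varphi\in\Aut(A)$ and an analytic map $g\colon\Sigma\to\Int(A)$ such that $H\mapsto g(H)\varphi H$ is a diffeomorphism of the germ $\Sigma$ onto the germ $\Sigma'$.

(c) They are $\Int(A)$-equivalent iff $n=n'$ and $\Sigma'=\gamma^k\Sigma$ for some $k\in\Z$.

\pf We first show that the families $H(y)$ and $g(y)H(y)$ define $\Int(A)$-equivalent germs for any analytic $g\colon Y\to\Int(A)$. After applying $g(y_0)$ we may assume that $g(y)=e^{-\ad a(y)}$, where $a$ is analytic and $a(y_0)=0$. The points $y\cdot\exp a(y)$ form another transversal, with isotropy $g(y)H(y)$, and Lemma~2 applies.

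(a) Take a non-empty open set $U$. Since the realization is faithful and analytic, we can shrink $U$ so that $A_p$ has constant dimension and contains no excluded ideal for $p\in U$. The set $\{(p,g)\in U\times\Int(A)\mid gA_p\in\cL\}$ is semianalytic, hence a countable union of analytic submanifolds~\cite{BM}. It projects onto $U$ by (L1). By Sard's theorem the projection is a submersion at some point of one of these submanifolds, and so has a local analytic section $g(p)$.

Shrink $U$ again so that the map $p\mapsto g(p)A_p$ has constant rank and takes values in one series. By (L2) it takes countably many values on each local orbit, so it is constant there. Its restriction to a transversal through any point of $U$ therefore has the same constant rank, and is locally a projection $\Sigma\times\R^m\to\Sigma$. The first paragraph now gives (a).

(b) Sufficiency follows from the first paragraph. Conversely, an equivalence $(\varphi,\Phi)$ maps the transversal $x=0$ of the first germ onto a graph over the transversal $x=0$ of the second. This yields a diffeomorphism $(H,w)\mapsto(H',w')$ with $H'=g(H,w)\varphi H$, where $g$ is an analytic map into $\Int(A)$. For fixed $H$ the subalgebra $H'$ has countably many possible values, so it does not depend on $w$. Thus $H\mapsto g(H,0)\varphi H$ is a submersion of $\Sigma$ onto $\Sigma'$. By symmetry $\dim\Sigma=\dim\Sigma'$.

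(c) The proof of (b) shows that inner equivalence is described by the same condition with $\varphi\in\Int(A)$. If $\Sigma'=\gamma^k\Sigma$, this condition follows from (L3), applied to $k$ and $-k$. Conversely, let $\psi$ be the diffeomorphism in (b), taken on a connected representative of $\Sigma$. By (L2) and (L3), the sets $\{H\mid\psi H=\gamma^kH\}$, $k\in\Z$, are analytic and cover $\Sigma$. By Baire's theorem one of them has an interior point, and then it is the whole of $\Sigma$. \eop

To build lists we need representatives for the orbits of a one-parameter linear group on a Grassmannian. The idea of normalizing the first coordinate that moves is borrowed from the theory of coadjoint orbits of solvable groups (see, e.g., \cite{Cur}).

Let $D$ be an operator on a real vector space $U$, extended to $\Lambda^kU$ as a derivation. Fix complex linear coordinates $p_1,p_2,\dots$ on the complexification of $\Lambda^kU$ in which $\dot p=Dp$ has Jordan form. Thus $\dot p_j=\lambda_jp_j$ for the first index of a block and $\dot p_j=\lambda_jp_j+p_{j-1}$ for the other indices. Let $p$ be the Pl\"ucker vector of a $k$-dimensional subspace $W$. Call $j$ {\it leading} if $p_j$ is the first non-zero coordinate in its block, and let $i$ be the least leading index.

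\head{Definition.} The subspace $W$ is {\it $D$-normal} if it satisfies the first applicable rule below, where $j$ is the least leading index with the stated property.
\begin{itemize}\itemsep=0pt
\item[(N1)] If $\re\lambda_j\ne\re\lambda_i$ for some leading $j$, then $|p_j|=|p_i|$.
\item[(N2)] If some leading $j$ is not the last index of its block, then $\re(p_{j+1}/p_j)=0$.
\item[(N3)] If $\lambda_j\ne\lambda_i$ for some leading $j$, then $p_j/p_i>0$. In this case we put $\tau=2\pi/|\lambda_j-\lambda_i|$.
\end{itemize}
No rule applies exactly when $p$ is an eigenvector, that is, when $DW\subset W$. Such subspaces also count as $D$-normal. A pair of subspaces is $D$-normal if its first non-invariant member, if there is one, is $D$-normal.

\head{Lemma 4.} Every orbit of $e^{tD}$ on subspaces, or on pairs of subspaces, contains a $D$-normal element. This element is unique unless rule (N3) applies, in which case it is unique up to powers of $e^{\tau D}$.

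\pf The flow preserves invariance of subspaces and the set of leading indices. For a leading $j$ it multiplies $p_j/p_i$ by $e^{(\lambda_j-\lambda_i)t}$ and, if $j$ is not last in its block, adds $t$ to $p_{j+1}/p_j$. So (N1) and (N2) determine $t$. In (N3) the number $\lambda_j-\lambda_i$ is purely imaginary, and $t$ is determined modulo $\tau$. \eop

The last lemma gives simpler vector fields than~\eqref{univ}. Its second part is the known construction along a chain of subalgebras, compare~\cite{Dra,MMS}.

\head{Lemma 5.} (a) Let $L$ be a nilpotent ideal with $\dim[L,L]\le1$, and let $H$ be a subalgebra with $H\cap[L,L]=0$. Write $L=K\oplus F$, where $K=H\cap L$ and $F\supset[L,L]$, and denote components by subscripts. For $v\in L$, $h\in H$ and $x\in F$ put
\begin{equation}\label{XY}
X(v)=\bigl(v_F+\tfrac12[x,v+v_K]\bigr)\cdot\p_x,\qquad
Y(h)=\bigl([x,h]_F+\tfrac12[x,[x,h]_K]\bigr)\cdot\p_x .
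\end{equation}
Then $v+h\mapsto X(v)+Y(h)$ is a transitive realization of $L+H$ with isotropy $H$ at $0$.

(b) Let $A=A'+\la e$, where $A'$ is a subalgebra of codimension one, and let $R'$ be a realization of $A'$ that is transitive at $0$ with isotropy $H$. Then
\begin{equation}\label{ind}
R(a)=\zeta(t)\p_t+R'(a'(t)),\quad\mbox{where}\quad e^{t\ad e}a=\zeta(t)e+a'(t),\quad a'(t)\in A',
\end{equation}
is a realization of $A$ that is transitive at $0$ with isotropy $H$.

\pf (a) Make $L$ a group by $x\circ y=x+y+\frac12[x,y]$. The left-invariant fields $(v+\frac12[x,v])\cdot\p_x$ and the linear fields $[x,h]\cdot\p_x$ on $L$ realize the semidirect sum of $L$ and $H$. Their flows permute the cosets $K\circ x$, because $[K,H]\subset K$. The coset of $x$ meets $F$ at $x_F-\frac12[x_K,x_F]$, and the images of the fields under this map are~\eqref{XY}. For $v\in K$ we have $X(v)=Y(v)$, so the realization descends to $L+H$. The value of $X(v)+Y(h)$ at $0$ is $v_F$.

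(b) A shift of $t$ has the same effect on~\eqref{ind} as an automorphism $e^{t\ad e}$, so it suffices to check the commutators at $t=0$. Those involving $R(e)=\p_t$ follow by differentiation. For $a\in A'$ the field $R(a)$ is tangent to the hypersurface $t=0$ and restricts to $R'(a)$ on it. This gives the other commutators and the isotropy. \eop

\section{Realizations of real Lie algebras of dimension up to five}

For a fixed number of variables, Lie classified the algebras of vector fields on the line and in the plane (see~\cite{Lie,GKO}). Parts of the three-variable problem are treated in~\cite{Dou,ABG}. Transitive realizations of a fixed algebra correspond to its subalgebras~\cite{GS} and can be computed by the method of Shirokov~\cite{MMS}. The passage to intransitive realizations is the subject of~\cite{GP}. The subalgebras themselves were listed up to dimension four by Patera and Winternitz~\cite{PW}, and these lists were recently checked by computer~\cite{AOS}. The general form of a subalgebra of an almost abelian algebra is given in~\cite{Ave}.

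In dimension five, Lutfullin and Matyash classified the realizations of two algebras~\cite{LM}, and results on certain five-dimensional algebras were reported in~\cite{Lut}. Gromada reported constructions of transitive realizations from subalgebras~\cite{Gro}. Holomorphic realizations in three complex variables are studied in~\cite{AL}. The following theorem includes all algebras of this dimension, all ranks and all numbers of variables.

\head{Theorem.} {\it Let $A$ be a non-zero real Lie algebra of dimension at most five, or an algebra of type I, II or VI of any dimension. Let $\Sigma$, $\Sigma'$ denote germs of submanifolds of the series given for $A$ in Tables~1--3.
\begin{enumerate}\itemsep=0pt
\item At every point of an open dense set, a faithful realization of $A$ in $n$ variables is $\Int(A)$-equivalent to some $R(\Sigma,n)$. The realization $R(\Sigma,n)$ is faithful iff no non-zero ideal lies in all members of $\Sigma$.
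\item $R(\Sigma,n)$ and $R(\Sigma',n')$ are $\Int(A)$-equivalent iff $n=n'$ and $\Sigma'=\gamma^k\Sigma$ for some $k\in\Z$. Here $\gamma$ is the identity except where rule {\rm(N3)} applies; there it replaces the normalized subspace or pair by its image under the operator $e^{\tau D}$ of Lemma~4.
\item They are weakly equivalent iff $n=n'$ and an automorphism of $A$ carries $\Sigma$ to $\Sigma'$ up to conjugation, in the sense of Lemma~3{\rm(b)}.
\end{enumerate}}

\pf By Lemma~1 the algebra has one of the types I--VII. We prove in the appendix that the tables satisfy (L1)--(L3). It remains to apply Lemma~3. \eop

\noindent{\bf Remarks for Tables 1--3.}
\begin{itemize}\itemsep=0pt
\item We fix a scalar product on $A$ for which the named bases are orthonormal. Throughout, $\varepsilon=\pm1$, and $\kappa$, $\nu$ are arbitrary real numbers unless restricted.
\item An entry is divided into series by fixing its discrete data: signs, dimensions of the subspaces named in it and, where normality is required, the first non-invariant subspace and its leading indices.
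\item A $d$-dimensional $\Sigma$ is a graph over $d$ of the parameters of a series. To write $R(\Sigma,n)$, take the vector fields of the series, declare these $d$ parameters to be new variables and let the others be arbitrary functions of them, subject to the conditions of the entry. For $d=0$ all parameters are constants. The remaining variables do not occur in the coefficients.
\end{itemize}

\begin{center}\small
{\bf Table 1.} Types I, II and IV\\[2mm]
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|p{8.3cm}|p{6cm}|}
\hline
No.&Isotropy subalgebra $H$&Realization\\ \hline
I.1&$W$, any $D$-normal subspace of $N$
&$v\mapsto(e^{-tD}v)\cdot\p_x$, \ $e\mapsto\p_t$\\ \hline
I.2&$W+\la{e-b}$, where $W\subset N$, $DW\subset W$,\newline $b\in N$, $b\perp W+DN$
&$v\mapsto v\cdot\p_x$, \ $e\mapsto(Dx+b)\cdot\p_x$\\ \hline
II.1&$K$, an abelian subalgebra of $N$ with $z\notin K$. Put $\hat K=K+\la z$, $K_0=K\cap Z$. It is required that $K\cap K_0^\perp\perp z$ and that $(\hat K,K_0)$ is $D$-normal
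&$v\mapsto X(e^{-tD}v)$, \ $e\mapsto\p_t$\\ \hline
II.2&$K+\la{h-\nu z}$, $h=e-b_0-b_1$, where $K$ is as in II.1 with $D$-invariant $\hat K$ and $K_0$. Let $C$ be the centralizer of $K$ in $N$. Then $b_0\in N$ is determined by $b_0\perp C$ and $[K,e-b_0]\subset K$;\newline $b_1\in C$, $b_1\perp\hat K+DC$; \ $\nu=0$ if $z\in K+[C,h]$
&$v\mapsto X(v)$,\newline $e\mapsto Y(h-\nu z)+X(b_0+b_1+\nu z)$\\ \hline
IV.1&$W\subset V$, as specified below
&$v\mapsto(e^{-t_1D_{s_1}-t_2D_{s_2}}v)\cdot\p_x$,\newline $s_1\mapsto\p_{t_1}$, \ $s_2\mapsto\p_{t_2}+t_1c\cdot\p_x$\\ \hline
IV.2&$W+\la{s'-b}$, where $(s,s')=(s_1,s_2+\kappa s_1)$ or $(s_2,s_1)$;\newline $W\subset V$, $D_{s'}W\subset W$; \ $b\in V$, $b\perp W+D_{s'}V$;\newline the pair $(W,H+D_{s'}V)$ is $D_s$-normal in $A$
&$v\mapsto(e^{-tD_s}v)\cdot\p_x$, \ $s\mapsto\p_t$,\newline $s'\mapsto(D_{s'}x+b+t[s,s'])\cdot\p_x$\\ \hline
IV.3&$W+\la{s_1-b_1,s_2-b_2}$, where $W\subset V$ is an ideal of $A$,\newline $c\in W$, $b_i\in V_0$, and $b_1=b_2=0$ if $V_0\subset W$
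&$v\mapsto v\cdot\p_x$, \ $s_i\mapsto(D_{s_i}x+b_i)\cdot\p_x$\\ \hline
\end{tabular}
\end{center}

\noindent{\bf Remarks for Table 1.} The letter $v$ runs through $N$ or $V$. In types I and IV, $x$ and the coefficients of $\p_x$ are taken in $N/W$ or $V/W$. In type II, $X$ and $Y$ are the fields~\eqref{XY} with $L=N$, and $\la z$ is the excluded ideal. All these realizations are instances of Lemma~5.

In dimension five, type II has $N=\la{e_1,\dots,e_4}$ with $[e_2,e_3]=e_1=z$. Then $K$ is $0$, $\la{e_4+\kappa e_1}$, $\la{u+\kappa e_4}$ or $\la{u,e_4+\kappa e_1}$, where $0\ne u\in\la{e_2,e_3}$.

Entry IV.1 has two cases. If a non-zero element of $T$ acts on $V$ as a scalar, fix $s\in T$ that does not; then $W$ is any $D_s$-normal subspace. Otherwise $V$ has a basis $e_1,e_2,e_3$ such that $T$ preserves $E=\la{e_1,e_2}$ and $\la{e_3}$, and acts on $E$ by combinations of the identity and an operator $J$. This operator and a finite set $E_J$ are one of
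\begin{gather*}
J=\begin{pmatrix}1&0\\0&0\end{pmatrix},\quad E_J=\{\delta_1e_1+\delta_2e_2\mid\delta_i=0,\pm1\};\\
J=\begin{pmatrix}0&1\\0&0\end{pmatrix},\quad E_J=\{0,\pm e_1,\pm e_2\};\qquad
J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\quad E_J=\{0,e_1\}.
\end{gather*}
Then $W$ is $\la u$ or $\la{u+e_3}$ with $u\in E_J$, or the orthogonal complement in $V$ of such a subspace.

\begin{center}\small
{\bf Table 2.} Types III and V (the excluded ideal is $\la{e_1}$)\\[2mm]
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|p{14.4cm}|}
\hline
No.&Isotropy subalgebra $H$\\ \hline
III.1&$0$; \ $\la{e_2}$; \ $\la{e_3+\kappa e_1}$, $\la{e_2,e_3+\kappa e_1}$ with $\kappa\in\Omega(\alpha,\eta)$; \ $\la{e_4+\kappa e_3}$ with $\kappa\in\Omega(\beta-\alpha,\theta)$\\ \hline
III.2&$K+\la{e_5+\nu e_0}$, where $K$ is a $D$-invariant subalgebra from III.1,\newline and $\nu=0$ unless $e_0\notin K$ and $[e_0,K]\subset K$\\ \hline
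$A_{5.36}$&$K$, \ $K+\la{e_4}$, \ $K+\la{e_5+\kappa e_4}$, \ $K+\la{e_5+\varepsilon e_1}$, \ $K+\la{e_4,e_5}$, where $K=0$, $\la{e_2}$ or $\la{e_3}$;\newline
$\la{e_2+\varepsilon e_3}$; \ $\la{e_2+\varepsilon e_3,2e_4+e_5}$; \ $\la{e_4+\varepsilon e_3}$; \ $\la{e_4+e_5+\varepsilon e_2}$\\ \hline
$A_{5.37}$&$0$; \ $\la{e_4}$; \ $\la{e_5+\kappa e_4}$; \ $\la{e_5+\varepsilon e_1}$; \ $\la{e_4,e_5}$; \ $\la{e_3}$; \ $\la{e_3,e_4}$\\ \hline
\end{tabular}
\end{center}

\noindent{\bf Remarks for Table 2.} The set $\Omega(a,b)$ is $\{0,\pm1\}$ if $a\ne0$, is $\{0\}$ if $a=0\ne b$, and is $\R$ if $a=b=0$. At most one of the four numbers $2\alpha+\beta$, $\alpha+\beta$, $\beta$, $\alpha$ vanishes. We put $e_0=e_i$ if the $i$-th of them vanishes, and $e_0=0$ if none does. The vector fields are given by~\eqref{XY} with $L=\la{e_1,e_2,e_3}$, followed by at most two steps~\eqref{ind}.

\begin{center}\small
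{\bf Table 3.} Unsolvable algebras\\[2mm]
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|p{11cm}|}
\hline
No.&Algebra&Isotropy subalgebra $H$\\ \hline
VI.1&$S\oplus B$&$W$\\
VI.2&&$W+\la{e_2-b}$, where $b=0$ or its first non-zero coordinate is positive\\ \hline
VI.3&$sl(2,\R)\oplus B$&$W+\la{e_3-b}$, \ $|b|\in\{0,1\}$\\
VI.4&&$W+\la{e_1+e_3-b}$\\
VI.5&&$W+\la{e_2-b,e_3}$\\ \hline
VI.6&$sl(2,\R)\oplus A_{2.1}$&$\la{e_2-f_2,e_3-\varepsilon f_1}$\\ \hline
VII.1&$A_{5.40}$&$0$, $\la{e_2}$, $\la{e_3}$, $\la{e_3-f_1}$, $\la{e_2,e_3}$, and the sums of these five with $\la{f_2}$\\
VII.2&&$\la{e_1+e_3}$; \ $\la{e_1,e_2,e_3}$\\ \hline
\end{tabular}
\end{center}

\noindent{\bf Remarks for Table 3.} For abelian $B$, $W$ is any subspace of $B$, and $b\in B$, $b\perp W$. For $B=A_{2.1}$ the pair $(W,b)$ is $(\la{f_2},0)$, $(0,\kappa f_2)$ or $(0,\varepsilon f_1)$. In type VI the excluded ideals are $S$ and, if $B=A_{2.1}$, also $\la{f_1}$. In type VII the excluded ideal is $\la{f_1,f_2}$.

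If the Levi factor is $sl(2,\R)$, all entries except VI.4 and VII.2 lie in the sum $A'$ of $\la{e_2,e_3}$ and the radical. This subalgebra has an abelian ideal of codimension at most two. So Lemma~5 realizes $A'$, and one more step~\eqref{ind} with $e=e_1$ realizes $A$.

For the other entries of type VI, realize $B$ with isotropy $W$ in separate variables. An abelian $B$ acts by translations of $B/W$. For $A_{2.1}$ take $\p_u$, $u\p_u$ if $W=\la{f_2}$, and $\p_u$, $u\p_u+\p_w$ if $W=0$. Let $\hat b$ be the field that commutes with $B$ and agrees with $b$ at the origin. Thus $\hat b=b$ for abelian $B$, and $\hat f_1=e^w\p_u$, $\hat f_2=\p_w$. In VI.4 the algebra $sl(2,\R)$ acts near $(x_1,x_2)=(0,1)$ by
\begin{equation}\label{ell}
\p_1,\quad x_1\p_1+x_2\p_2,\quad (x_1^2-x_2^2)\p_1+2x_1x_2\p_2+x_2\hat b .
\end{equation}
For $so(3)$ we adapt the fields of \cite[Table~6]{PBNL}, with $Q=\p_3$ in VI.1 and $Q=\hat b$ in VI.2:
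\[
\sin x_1(\sec x_2\,Q-\tan x_2\,\p_1)-\cos x_1\p_2,\quad \cos x_1(\sec x_2\,Q-\tan x_2\,\p_1)+\sin x_1\p_2,\quad \p_1 .
\]
The second entry of VII.2 is the affine action~\eqref{XY} on $L=\la{f_1,f_2}$. For the first entry, add to the images of $e_1,e_2,e_3$ in this action the fields~\eqref{ell} with $\hat b=0$, written in two new variables.

\head{Remark.} If all operators $D_u$ have real spectrum, then $\gamma$ is the identity, and $(\Sigma,n)$ is a complete invariant of inner equivalence. In general no semialgebraic list can avoid repetitions. Take type I with the eigenvalues $\pm i$, $\pm i\sqrt2$ on $N=\R^4$. Generic lines in $N$ then move along irrational windings of two-dimensional tori. A semialgebraic set that meets all orbits on such a torus contains a transversal arc, and so meets every orbit infinitely often.

\head{Remark.} For non-nilpotent algebras of types I--III the criterion of weak equivalence involves only the nilradical $N$, which is a megaideal in the sense of~\cite{PBNL}. The automorphisms are the maps $\varphi|_N=P\in\Aut(N)$, $\varphi e=\rho e+v$, with $\rho\ne0$, $v\in N$ and $PD=(\rho D+D_v)P$. They send $K$ to $PK$ and $K+\la{e-b}$ to $PK+\la{e-(Pb-v)/\rho}$.

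\section{Examples: realizations of $\boldsymbol{A_{5.37}}$ and $\boldsymbol{A_{5.2}}$}

We first reduce the realizations of $A_{5.37}$ to a weakly inequivalent set. Cartan subalgebras of a solvable algebra are conjugate~\cite{Bou}. So, modulo $\Int(A)$, an automorphism preserves $\la{e_4,e_5}$ and hence the plane $\la{e_2,e_3}$. It is determined by its action on this plane, which normalizes the rotations and dilations. Therefore $\Aut(A)$ is generated by $\Int(A)$ and ${\rm diag}(-1,-1,1,1,-1)$. The latter map changes the sign of $\kappa$ in Table~2 and fixes the other entries. Put
\begin{gather*}
\Delta=2x_1\p_1+x_2\p_2+x_3\p_3,\qquad \Theta=\tfrac12(x_3^2-x_2^2)\p_1+x_3\p_2-x_2\p_3,\\
\Theta'=-\tfrac12x_2^2\p_1-x_2x_3\p_2-(1+x_3^2)\p_3 .
\end{gather*}
The theorem gives the following complete set of weakly inequivalent faithful realizations. In all of them $e_1=\p_1$ and $e_2=\p_2$.

\begin{center}\small
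\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|r|l|l|l|l|}
\hline
No.&$e_3$&$e_4$&$e_5$&$\Sigma$\\ \hline
1&$x_2\p_1+\p_3$&$\Delta+\p_4$&$\Theta+\p_5$&$0$\\
2&$x_2\p_1+\p_3$&$\Delta+\p_4$&$\Theta+x_5\p_4$&the curve $\la{e_5-x_5e_4}$\\
3&$x_2\p_1+\p_3$&$\Delta+\p_4$&$\Theta+\kappa\p_4$, \ $\kappa\ge0$&$\la{e_5-\kappa e_4}$\\
4&$x_2\p_1+\p_3$&$\Delta+\p_4$&$\Theta+\varepsilon e^{2x_4}\p_1$&$\la{e_5-\varepsilon e_1}$\\
5&$x_2\p_1+\p_3$&$\Delta$&$\Theta+\p_4$&$\la{e_4}$\\
6&$x_2\p_1+\p_3$&$\Delta$&$\Theta$&$\la{e_4,e_5}$\\
7&$x_2\p_1+x_3\p_2$&$2x_1\p_1+x_2\p_2+\p_4$&$\Theta'$&$\la{e_3}$\\
8&$x_2\p_1+x_3\p_2$&$2x_1\p_1+x_2\p_2$&$\Theta'$&$\la{e_3,e_4}$\\ \hline
\end{tabular}
\end{center}
The germs of No.~2 are distinguished by the value of $|x_5|$ at the base point.

The algebra $A_{5.2}$ shows how Table~1 is expanded. It has type I, with $e=e_5$, $De_1=0$ and $De_{i+1}=e_i$ for $i=1,2,3$. We may discard the subalgebras that contain the ideal $\la{e_1}$. Entry I.2 then reduces to $\la{e_5-\kappa e_4}$. On $\Lambda^2N$ we use the Jordan coordinates $p_{34}$, $p_{24}$, $\frac12(p_{14}+p_{23})$, $\frac12p_{13}$, $\frac12p_{12}$ and $p_{14}-p_{23}$. Only rule (N2) occurs, and I.1 becomes
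\begin{gather*}
0,\quad\la{e_2},\quad\la{e_3-\kappa_1e_1},\quad\la{e_4-\kappa_1e_2-\kappa_2e_1},\quad\la{e_2,e_3-\kappa_1e_1},\\
\la{e_2+\kappa_1e_1,e_4-\kappa_1e_3-\kappa_2e_1},\quad\la{e_2,e_3-\kappa_1e_1,e_4-\kappa_2e_1},\\
\la{e_3-\kappa_1e_1,e_4-\kappa_2e_2-\kappa_3e_1}.
\end{gather*}
With $t=-x_3$, the last series gives the fields
\[
\p_1,\quad x_3\p_1+\p_2,\quad(\kappa_1+\tfrac12x_3^2)\p_1+x_3\p_2,\quad(\kappa_3+\kappa_1x_3+\tfrac16x_3^3)\p_1+(\kappa_2+\tfrac12x_3^2)\p_2,\quad-\p_3 .
\]
Here $(\kappa_1,\kappa_2,\kappa_3)$ runs through a point, a curve, a surface or an open set $\Sigma\subset\R^3$. Different germs $\Sigma$ are never $\Int(A)$-equivalent. The ideal $N$ is the centralizer of $[A,A]$, so every automorphism restricts to an operator $P$ on $N$ with $PD=\rho DP$. Modulo scalars and $e^{tD}$, these operators are $(1-aD^2-bD^3)\,{\rm diag}(\rho^3,\rho^2,\rho,1)$. Hence weak equivalence in this series is equivalence of the germs $\Sigma$ under the group
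\[
(\kappa_1,\kappa_2,\kappa_3)\mapsto(\rho^2\kappa_1+a,\ \rho^2\kappa_2+a,\ \rho^3\kappa_3+b),\qquad\rho\ne0 .
\]

\section{Comparison with the results of \cite{PBNL}}

The algebras considered in~\cite{PBNL} have types I, II, IV and VI. The tables of that paper are reduced under weak equivalence, whereas Tables~1--3 are reduced under the finer inner equivalence. As a check, take $sl(2,\R)\oplus A_1$. Faithfulness forces $W=0$, and automorphisms rescale $b$. The entries correspond to those of \cite[Table~6]{PBNL} as follows.
\begin{itemize}\itemsep=0pt
\item VI.1 is No.~1.
\item VI.2, VI.3 and VI.4 with $b=0$ are Nos.~4, 6 and 5. With constant $b\ne0$ they are the three cases of No.~3.
\item VI.2 and VI.4 with variable $b$ are No.~2 on the two sides of the hyperplane $x_4=0$.
\item VI.5 with zero, non-zero constant and variable $b$ gives Nos.~9, 8 and 7.
\end{itemize}
One identification should be added to Section~5 of the arXiv version of~\cite{PBNL}. The realizations $R(A_{4.10},3,C)$ and $R(A_{4.10},3,-C)$ are weakly equivalent, by $x_1\mapsto-x_1$, $e_1\mapsto-e_1$, $e_4\mapsto-e_4$.

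\section{Conclusion}

The theorem gives every faithful local realization of a five-dimensional real Lie algebra at a generic point, and decides when two normal forms are equivalent. For weak equivalence it supplies a necessary and sufficient condition. We have not chosen one representative of each weak class for every algebra, as was done for $A_{5.37}$ in Section~5. As in~\cite{PBNL}, germs at non-generic points are not classified.

Lemmas 2--4 hold in any dimension. In dimension six the theorem already covers the solvable algebras with nilradical $5A_1$, $A_{3.1}\oplus2A_1$ or $A_{5.4}$. The remaining algebras of that dimension require further lists of subalgebras.

\appendix
\section{Subalgebras of the algebras of types I--VII}

We verify (L1) and (L2) for each type, and then (L3). The general strategy is that of Patera, Winternitz and Zassenhaus~\cite{PWZ}: first fix the intersection of a subalgebra with an ideal, then classify its extensions.

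\subsection{A nilpotent ideal of codimension one}

Let $A=N+\la e$ with a nilpotent ideal $N$ of codimension one, and put $G_N=\exp(\ad N)$. For every $h\notin N$ we have $\Int(A)=G_N\,e^{\R D_h}=e^{\R D_h}G_N$. This has two consequences.

(P1) Conjugacy classes of subalgebras $K\subset N$ are the orbits of $e^{tD}$ on their $G_N$-classes.

(P2) The conjugacy class of a subalgebra $H\not\subset N$ is its $G_N$-class (take $h\in H$). The $G_N$-class of $H\cap N$ is fixed by $e^{tD}$. Choose a representative $K$ of that class, and let $C$ be its normalizer in $N$. The vectors $b\in N$ for which $K+\la{e-b}$ is a subalgebra form a coset of $C$. Two such subalgebras are conjugate iff they are conjugate under $\exp(\ad C)$, because a unipotent operator preserves $K$ iff its logarithm does.

If $DK\subset K$ and $C$ is abelian, then $b\in C$ and $e^{\ad v}(e-b)=e-b+Dv$ for $v\in C$. In that case the classes in (P2) correspond to the elements of $C/(K+DC)$.

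\head{Type I.} The group $G_N$ acts trivially on $N$, and $C=N$. So (P1) and Lemma~4 give I.1, and (P2) gives I.2.

\head{Type II.} A subalgebra $K\subset N$ with $z\notin K$ is abelian, and its normalizer in $N$ is its centralizer $C$. As $v$ runs through $N$, the maps $k\mapsto[v,k]$ run through all linear maps $K\to\la z$ that vanish on $K_0$. Since $e^{\ad v}k=k+[v,k]$, the $G_N$-class of $K$ consists of all complements of $\la z$ in $\hat K$ that contain $K_0$. Exactly one of them satisfies $K\cap K_0^\perp\perp z$. So the classes are labelled by the pairs $(\hat K,K_0)$, and (P1) and Lemma~4 give II.1.

If $e-b$ normalizes $K$, then $\hat K$ and $K_0$ are $D$-invariant. Conversely, suppose that they are. Then $k\mapsto Dk \bmod K$ is a linear map $K\to\la z$ that vanishes on $K_0$. It equals $k\mapsto[k,b_0]$ for a unique $b_0\in N$ orthogonal to $C$, and the admissible $b$ form the coset $b_0+C$. Also $DC\subset C$, since $C$ is the centralizer of $\hat K$. For $v\in C$ and $h\in e+N$,
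\[
e^{\ad v}h=h+[v,h]+\tfrac12[v,[v,h]]\equiv h+Dv\pmod{\la z}.
\]
So the subalgebra can be brought to the form $K+\la{h-\nu z}$, $h=e-b_0-b_1$, with a unique $b_1\in C$ orthogonal to $\hat K+DC$. This form is preserved by $e^{\ad v}$ exactly when $[v,h]\in\hat K$. Then $[v,[v,h]]=0$, and $\nu$ is shifted by the $z$-component of $[v,h]$ in $\hat K=K\oplus\la z$. Hence $\nu$ can be removed if $z\in K+[C,h]$, and is an invariant otherwise. This is II.2.

\head{Type III.} Here $N=\la{e_1,\dots,e_4}$ and $e=e_5$. Put $L=\la{e_1,e_2,e_3}$, and let $K\subset N$ be a non-zero subalgebra with $e_1\notin K$. Every non-zero $D_{e_4}$-invariant subspace of $L$ contains $e_1$.

If $K\not\subset L$, it follows that $K\cap L=0$. Then $\exp(\ad L)$ reduces $K$ to $\la{e_4+\kappa e_3}$. The number $\kappa$ is a $G_N$-invariant, as one sees in $N/[N,N]$, and $C=K+\la{e_1}$.

If $K\subset L$, then $C=L$, and $G_N$ acts on $L$ through $e^{tD_{e_4}}$. A unique $t$ reduces $K$ to $\la{e_2}$, $\la{e_3+\kappa e_1}$ or $\la{e_2,e_3+\kappa e_1}$.

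The flow $e^{tD}$ acts by $\dot\kappa=(\beta-\alpha)\kappa+\theta$ in the first case and by $\dot\kappa=2\alpha\kappa+\eta$ in the second. This gives III.1. A class is fixed iff its representative is $D$-invariant. For $\la{e_4+\kappa e_3}$ this needs $\kappa\eta=0$, which holds at a fixed point because $\eta\ne0$ implies $\alpha=\theta=0\ne\beta$.

For $K\ne0$ the normalizer $C$ is abelian. Zero is at most a simple eigenvalue of $D$ on $N$, and $De_0=0$. So $C/(K+DC)$ is a line spanned by $e_0$ if $e_0\in C\setminus K$, and vanishes otherwise. This is III.2 for $K\ne0$.

Let $K=0$. Every $h\in e_5+N$ is a regular element, since $D_h$ has the same eigenvalues as $D$. Its Fitting null component is therefore a Cartan subalgebra. Any two Cartan subalgebras of a solvable algebra are conjugate by some $e^{\ad v}$ with $v\in[A,A]$ \cite[Ch.~VII, \S3]{Bou}. So $h$ is conjugate to an element $e_5+\nu e_0$ of the abelian Cartan subalgebra $\la{e_5,e_0}$. If $e^{\ad v}$, $v\in N$, takes one such element to another, it preserves their common null component $\la{e_5,e_0}$. Then $v$ normalizes this subalgebra, lies in it and acts on it trivially. Hence $\nu$ is an invariant when $e_0\ne0$.

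\subsection{A nilradical of codimension two}

\noindent{\bf Type IV.} The image of $H$ in the abelian algebra $A/V$ is an invariant. Put $W=H\cap V$.

Suppose that the image is zero. We need the orbits of $e^{D_T}$ on the subspaces of $V$. If a non-zero element of $T$ acts as a scalar, which is always so for $\dim V=2$, then Lemma~4 applies. Otherwise $\dim V=3$. There are at least two different complex weights, so $V=E\oplus\la{e_3}$ with $T$-invariant summands. A commutative subalgebra of $gl(E)$ lies, in a suitable basis, in the span of $1_E$ and one of the three operators $J$. By counting dimensions, $D_T$ and the scalars span the same algebra as $1_E$, $J$ and $1_{\la{e_3}}$. The set $E_J$ meets each orbit of $\exp\la{1_E,J}$ on $E$ once, and its non-zero elements span one line from each orbit of lines in $E$. This gives the orbits of lines in $V$. Planes correspond to their normal lines under the transposed group, for which the same $E_J$ serves. This is IV.1.

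Suppose that the image is a line $\la{s'}$. Then $H=W+\la h$, where $h=s'-b$ and $D_{s'}W\subset W$. We have $\Int(A)=e^{\R D_s}\exp(\ad V)\,e^{\R D_h}$, and the last factor fixes $H$. The middle factor changes $b$ by an arbitrary element of $D_{s'}V$. Its orbits are thus labelled by the pairs $(W,H+D_{s'}V)$, and each contains one subalgebra with $b\perp W+D_{s'}V$. Lemma~4, applied to the first factor, gives IV.2.

Suppose that $H+V=A$. Then $W$ is an ideal, so $W=(W\cap V_0)\oplus(W\cap V_1)$. After conjugation by $\exp(\ad V_1)$, the subalgebra $H$ contains $s_1-b_1$ with $b_1\in V_0$. It also contains some $s_2-b_2$, and the commutator $c+D_{s_1}b_2$ of these elements lies in $W$. Hence $c\in W$, and we may take $b_2\in V_0$. If $V_0\subset W$, both $b_i$ can be dropped. Otherwise $W\subset V_1$ and $c=0$, so $A/V_1$ is abelian. The image of $H$ in this quotient is an invariant and determines $b_1$, $b_2$. This is IV.3.

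\head{Type V.} Put $N=\la{e_1,e_2,e_3}$, $E=\la{e_2,e_3}$ and $T=\la{e_4,e_5}$, so that $\Int(A)=e^{D_T}G_N$. Let $e_1\notin H$. The projection $P$ of $H$ to $T$ is an invariant, and $K=H\cap N$ has dimension at most one.

Let $K=0$ and $P=\la s$. By II.2, applied to $N+\la s$, the $G_N$-class of $H$ contains exactly one subalgebra $\la{s-b}$ with $b\in N$ and $[b,s]=0$. A non-zero $b$ is possible only for $\la s=\la{e_5}$ with $b\in\la{e_1}$ and, in $A_{5.36}$, for $\la s=\la{e_4}$ with $b\in\la{e_3}$ or $\la s=\la{e_4+e_5}$ with $b\in\la{e_2}$. The group $e^{D_T}$ multiplies $b$ by an arbitrary positive number.

Let $K=0$ and $P=T$. Then $H$ is abelian. By the previous case we may assume that it contains the element of $T$ that acts as the identity on $E$. The centralizer of this element is $T$, so $H=T$.

Let $K=\la u\ne0$. Conjugation reduces $u$ to exactly one of $e_2$, $e_3$, $e_2\pm e_3$ in $A_{5.36}$, and to $e_3$ in $A_{5.37}$. The normalizer of $K$ is $T_u+\la{u,e_1}$. Here $T_u$ is $T$ for $u=e_2,e_3$ in $A_{5.36}$, is $\la{2e_4+e_5}$ for $u=e_2\pm e_3$, and is $\la{e_4}$ in $A_{5.37}$. Thus $H=K+\{s+\chi(s)e_1\mid s\in P\}$ with $P\subset T_u$ and a linear form $\chi$. If $[e_1,s]\ne0$ for some $s\in P$, then $\exp(\R\ad e_1)$ removes $\chi(s)$, and commutation with $s$ forces $\chi=0$. The only other case with $P\ne0$ is $P=\la{e_5}$ in $A_{5.36}$. There the stabilizer of $K$ is $e^{D_T}\exp(\ad\la{u,e_1})$, which multiplies $\chi$ by an arbitrary positive number. Together these cases give the last two rows of Table~2.

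\subsection{Unsolvable algebras}

Up to conjugacy, the proper non-zero subalgebras $P$ of $sl(2,\R)$ are $\la{e_2}$, $\la{e_3}$, $\la{e_1+e_3}$ and $\la{e_2,e_3}$, see~\cite{PW}. Their stabilizers in $PSL(2,\R)$ are the normalizer of the diagonal subgroup, a triangular subgroup, the rotation subgroup and the same triangular subgroup. These act on the line $P/[P,P]$ by $\pm1$, by all positive numbers, trivially and trivially, respectively. In $so(3)$ the only such subalgebra is $\la{e_2}$, and its stabilizer acts on it by $\pm1$.

\head{Type VI.} If $H$ projects onto $S$, it contains the unique Levi factor $S$ and is excluded. So we may assume that its projection $P$ to $S$ is zero or one of the subalgebras just named. Put $W=H\cap B$.

For abelian $B$, the subalgebra $H$ is determined by $P$, $W$ and a linear map $P/[P,P]\to B/W$. This map is encoded by $b$, and the stabilizer of $P$ normalizes it as in VI.1--VI.5.

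For $B=A_{2.1}$ and $f_1\notin H$, either $W=0$ or $W$ is conjugate to $\la{f_2}$. The latter is its own normalizer in $B$, so then $H=P\oplus\la{f_2}$. If $W=0$, then $H$ is the graph of a homomorphism $P\to B$. The elements $\kappa f_2$ and $\varepsilon f_1$ represent the $\Int(B)$-orbits in $B$, so the homomorphisms with abelian image again give VI.1--VI.5. The others are the isomorphisms $e_2\mapsto-f_2+a'f_1$, $e_3\mapsto af_1$ with $a\ne0$. Conjugation removes $a'$ and multiplies $a$ by an arbitrary positive number. This is VI.6.

\head{Type VII.} Put $V=\la{f_1,f_2}$, so that $\Int(A)=SL(2,\R)\ltimes V$. We may assume that $W=H\cap V$ is $0$ or $\la{f_2}$. In the second case the projection $P$ of $H$ to $sl(2,\R)$ lies in $\la{e_2,e_3}$, and the stabilizer of $W$ reduces it to $0$, $\la{e_2}$, $\la{e_3}$ or $\la{e_2,e_3}$. In the first case $\la{e_1+e_3}$ and $sl(2,\R)$ also occur.

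The elements $e_2$ and $e_1+e_3$ act invertibly on $V$. If $P$ contains one of them, conjugation by $V$ puts that element into $H$. This settles $P=\la{e_1+e_3}$. If $e_2\in H$, then $H=P+W$, because $D_{e_2}$ has the eigenvalues $0,\pm1$ on $sl(2,\R)$ and $\pm\frac12$ on $V$. If $P=\la{e_3}$, then $H=W+\la{e_3-b}$, and conjugation by $V$ reduces $b$ to a multiple of $f_1$. The diagonal subgroup of $SL(2,\R)$ then reduces it to $0$ or $f_1$. These two possibilities are not conjugate, since only for $b=0$ does $H$ meet a Levi factor non-trivially. All other entries are distinguished by $\dim W$ and the class of $P$.

\subsection{The remaining conditions}

The series are finite in number. They are semialgebraic, being defined by inclusions, orthogonality, dimensions and the rules (N1)--(N3). Condition (L3) has content only where (N3) applies. There $\tau$ is constant on a series. In I.1 and IV.1 the map $\gamma^k$ is a fixed inner automorphism. In II.1 and IV.2 it is a fixed inner automorphism followed by a map $e^{\ad v}$ that restores the orthogonality condition. The vector $v$ solves a consistent linear system with analytic coefficients. The rank of this system is $\dim K/K_0$ or $\dim(W+D_{s'}V)/W$, which is constant on a series. So $v$ can be chosen analytically, and (L3) holds.

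\end{document}
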